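\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{openproblem}[proposition]{Open problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\wh}{\widehat}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title[Recovering functions via nonlocal gradients]{Recovering functions via asymptotically homogeneous nonlocal gradients}
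\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a function can be recovered by convolution from a nonlocal gradient whose radial kernel is merely asymptotic to a multiple of $|x|^{-(d-1+s)}$ at the origin. No sign, monotonicity or convexity is assumed. For kernels with a summable power bound at infinity and a zero-free Fourier transform, the representation formula always holds as a principal value exactly when $d+2s>3$, and as a Lebesgue integral exactly when moreover $s>1-1/\sqrt2$. For doubly homogeneous kernels we give a necessary and sufficient condition in every dimension. We also prove the endpoint Sobolev--Lorentz inequality. These results answer two questions of Buccheri and Ponce.
\end{abstract}

\maketitle

\section{Introduction}

The Riesz fractional gradient of order $0<s<1$ of $u\in C_c^\infty(\R^d)$ is, up to a constant, the convolution of $\nabla u$ with $|x|^{-(d-1+s)}$. It obeys a fundamental theorem of calculus: $u$ is the convolution of its fractional gradient with a multiple of $x/|x|^{d+1-s}$, see \cite{SS} and \cite[Proposition~15.8]{Ponce}. We ask what remains of this formula when the power is replaced by a radial function that only resembles it near the origin. We use the setting of \cite{BP}.

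\begin{definition}
A \emph{kernel} is a real radial function $g\in C^\infty(\R^d\setminus\{0\})$ such that
\begin{equation}\label{eqKernel}
\int_{\R^d}\min\{1,|x|\}\,|\nabla g(x)|\dif x<\infty .
\end{equation}
Its \emph{nonlocal gradient} is $\G u(x)=\int_{\R^d}(u(x-y)-u(x))\nabla g(y)\dif y$.
\end{definition}

A representation formula $u=V*\G u$ was proved by Bellido, Cueto and Mora-Corral \cite{BCMC} for truncated Riesz kernels. Bellido, Mora-Corral and Sch\"onberger \cite{BMS} extended it to compactly supported kernels that need not be of power type, but for which $-r^{d-1}g'(r)$ is non-increasing and satisfies derivative bounds of every order near $0$. The recent work \cite{HKM} stays in that framework. Buccheri and Ponce \cite[Theorem~3]{BP} obtained the formula, with $V$ smooth outside the origin, under three assumptions:
\begin{itemize}
\item $d\ge3$;
\item $g$ is \emph{doubly homogeneous}: it equals $a|x|^{-(d-1+s)}$ near $0$ and $b|x|^{-\alpha}$ near infinity, where $b=0$, or $\alpha>d$, or $d-1<\alpha<d$;
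\item $r^{d-1}g(r)$ is non-increasing and convex, which makes $\wh g$ positive.
\end{itemize}
Their first open problem asks whether such a $V$ exists if one only knows that
\begin{equation}\label{eqZero}
\lim_{x\to0}|x|^{d-1+s}g(x)=a\in(0,\infty),\qquad 0<s<1,
\end{equation}
and that $|g(x)|\le C|x|^{-\alpha}$ at infinity for some $\alpha>d$. To describe the answer we must distinguish two meanings of the convolution.

\begin{definition}
A \emph{recovery field} for $g$ is a map $V\in L^1_\loc(\R^d\setminus\{0\};\R^d)$ with $\int_{B_1}|y||V|<\infty$ such that, for all $u\in C_c^\infty(\R^d)$ and $x\in\R^d$,
\begin{equation}\label{eqRep}
u(x)=\lim_{\epsilon\to0}\int_{|y|>\epsilon}V(y)\cdot\G u(x-y)\dif y,
\end{equation}
the integrand being summable on $\{|y|>\epsilon\}$. We call $V$ \emph{locally summable} if $V\in L^1(B_1)$, and \emph{smooth} if $V\in C^\infty(\R^d\setminus\{0\})$.
\end{definition}

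The problem in \cite{BP} thus asks for a smooth, locally summable recovery field. Two optional conditions on $g$ will affect the quality of $V$:
\begin{gather}
\sup_{0<r\le1}r^{s}\int_{r<|x|<2r}|\nabla g|<\infty,\label{eqM}\\
\nabla^l g\in L^2(\R^d\setminus B_1)\quad\text{for every }l\ge1.\label{eqS}
\end{gather}
Doubly homogeneous kernels satisfy both. Our first result is a characterization that requires nothing at infinity beyond \eqref{eqKernel}.

\begin{theorem}\label{thmMain}
Let $d\ge3$ and let $g$ be a kernel satisfying \eqref{eqZero}. Then $g$ has a recovery field in $(L^1+L^2)(\R^d\setminus B_1)$ if and only if
\begin{equation}\label{eqWiener}
\wh g\ne0\ \text{ in }\R^d\setminus\{0\}\qquad\text{and}\qquad\int_{B_1}\frac{\dif\xi}{|\xi|^2\,\wh g(\xi)^2}<\infty .
\end{equation}
In this case there is such a field that is locally summable whenever $s>1-1/\sqrt2$ or \eqref{eqM} holds, and is smooth whenever \eqref{eqS} holds.
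\end{theorem}

Suppose that $\wh g\neq0$ outside the origin. The integral in \eqref{eqWiener} is then finite if $g\in L^1$ and $\int g\ne0$. By Lemma~\ref{lemSymbol}, it is also finite if
\begin{equation}\label{eqInfty}
\lim_{|x|\to\infty}|x|^{d-1+t}g(x)=b\in\R\setminus\{0\},\qquad 0<t<1 .
\end{equation}
Hence Theorem~\ref{thmMain} contains \cite[Theorem~3]{BP}.

The restrictions in Theorem~\ref{thmMain} are needed. For $\alpha>d$, let $\K=\K(d,s,\alpha)$ be the class of kernels that satisfy \eqref{eqZero}, are $O(|x|^{-\alpha})$ at infinity, and whose Fourier transform has no zero in $\R^d$.

\begin{theorem}\label{thmSharp}
Let $d\ge1$, $0<s<1$ and $\alpha>d$.
\begin{enumerate}
\item[(i)] Every $g\in\K$ has a recovery field if and only if $d+2s>3$.
\item[(ii)] Every $g\in\K$ has a locally summable recovery field if and only if
\[
d+2s>3\qquad\text{and}\qquad s>1-\frac1{\sqrt2}.
\]
\item[(iii)] In these ranges the field can be taken smooth if \eqref{eqS} holds. For all $d$, $s$ and $\alpha$, some $g\in\K$ has no smooth recovery field.
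\end{enumerate}
\end{theorem}

So the problem of \cite{BP}, as stated, has a negative answer even when $\wh g>0$, and Theorems~\ref{thmMain} and~\ref{thmSharp} give its corrected form. The number $1-1/\sqrt2$ is the smaller root of $2s^2-4s+1$. It appears because \eqref{eqKernel} and \eqref{eqZero} allow $g$ to oscillate with frequency almost $r^{s-2}$ at distance $r$ from the origin. We shall see that such an oscillation contributes about $r^{-(2s^2-4s+1)}$ to the $L^1$ norm of $V$.

For the kernels of \cite{BP} we remove both the convexity and the restriction on $d$. The criterion below imposes no decay on $V$.

\begin{theorem}\label{thmZeros}
Let $d\ge1$ and let $g$ be a kernel that satisfies \eqref{eqZero}, with $d+2s>3$ or \eqref{eqM}. Assume that $g(x)=b|x|^{-\alpha}$ for large $|x|$, where $\alpha>d-1$. Then the profile of $\wh g$ is analytic and has finitely many zeros in $(0,\infty)$.
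\begin{enumerate}
\item[(i)] If $b=0$, then $g$ has a recovery field.
\item[(ii)] If $b\ne0$, then $g$ has a recovery field if and only if each of these zeros has multiplicity less than $\alpha-\frac{d-3}2$.
\end{enumerate}
When a recovery field exists, it can be taken smooth, and also locally summable if $s>1-1/\sqrt2$ or \eqref{eqM} holds.
\end{theorem}

Doubly homogeneous kernels can have zeros of any multiplicity, as we check at the end of Section~\ref{secExistence}.

We turn to Sobolev inequalities. Write $p_\sigma=pd/(d-\sigma p)$, let $T_k(\tau)=\max\{-k,\min\{\tau,k\}\}$ and $G_k(\tau)=\tau-T_k(\tau)$. The counterpart of \eqref{eqM} at infinity is
\begin{equation}\label{eqMinfty}
\sup_{r\ge1}r^{t}\int_{r<|x|<2r}|\nabla g|<\infty .
\end{equation}

\begin{theorem}\label{thmSobolev}
Let $d\ge2$, $0<t\le1$, and let $g$ be a kernel that satisfies \eqref{eqZero} and $\wh g\ne0$ in $\R^d\setminus\{0\}$. Assume that $s>1/2$ or \eqref{eqM} holds. If $t=1$, assume that $g\in L^1$ and $\int g\ne0$. If $t<1$, assume \eqref{eqInfty}, and that $t>1/2$ or \eqref{eqMinfty} holds. Let $1\le p<d/\max\{s,t\}$. Then for every $u\in C_c^\infty(\R^d)$ there is $k\ge0$ such that
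\begin{equation}\label{eqSobolev}
\|G_k(u)\|_{L^{p_s,p}}+\|T_k(u)\|_{L^{p_t,p}}\le C\|\G u\|_{L^p},
\end{equation}
with $C$ independent of $u$. If $d\ge3$ and $s\le1/2$, then \eqref{eqSobolev} with $p=t=1$ fails for some $g\in\K$.
\end{theorem}

For their kernels, Buccheri and Ponce proved \eqref{eqSobolev} when $p>1$. Their last open problem is the case $p=1$, which Theorem~\ref{thmSobolev} settles affirmatively. For the Riesz gradient this endpoint is due to Spector \cite{Spector}, whose use of the coarea formula we follow. We leave one question open.

\begin{openproblem}
Let $d\ge3$ and $s\le1/2$. For which $p>1$ does \eqref{eqSobolev}, with $t=1$, hold for every $g\in\K$?
\end{openproblem}

As in \cite{BCMC,BMS,BP}, we construct $V$ by dividing by $\wh g$. The difficulty is that $\wh g$ is no longer a classical symbol. We measure its dyadic pieces by weighted norms of their one-dimensional Fourier transforms, an idea of Garrig\'os and Seeger \cite{GS}. Inversion is linearly bounded in each of these norms, by a device that goes back to Brandenburg \cite{Brandenburg}. Sections~\ref{secRadial} and~\ref{secHigh} develop this method, Sections~\ref{secExistence} and~\ref{secSobolev} apply it, and Section~\ref{secExamples} contains the counterexamples.

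\section{Radial multipliers and weighted norms on the line}\label{secRadial}

We identify radial functions with their profiles, write $\br y=1+|y|$, and use $\wh f(\xi)=\int\e^{-2\pi\imath x\cdot\xi}f(x)\dif x$. Sums over $r$ or $\lambda$ run through powers of $2$. Fix a radial $\chi\in C_c^\infty(B_2)$ with $0\le\chi\le1$ and $\chi=1$ in $B_1$. Set $\psi(\rho)=\chi(\rho)-\chi(2\rho)$, and fix a real $\eta\in C_c^\infty(0,\infty)$ equal to $1$ on $[1/2,2]$.

Let $j(z)=\int_{\partial B_1}\e^{-2\pi\imath z\omega_1}\dif\sigma(\omega)$. This function is even and entire. For $z$ bounded away from $0$, each derivative of $j$ has the form $\sum_\pm\e^{\pm2\pi\imath z}a_\pm(z)$ with $|a_\pm^{(l)}(z)|\le C_lz^{-(d-1)/2-l}$, and
\begin{equation}\label{eqBessel}
j(z)=2z^{-\frac{d-1}2}\cos\bigl(2\pi z-\tfrac{\pi(d-1)}4\bigr)+O\bigl(z^{-\frac{d+1}2}\bigr).
\end{equation}
This expansion may be differentiated; see \cite[Chapter~VIII]{Stein}.

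By \eqref{eqKernel}, $\|\G u\|_{L^p}\le C\|u\|_{W^{1,p}}$ for $1\le p\le\infty$. Hence $\G$ maps the Schwartz class $\mathcal S$ continuously into $L^1\cap W^{1,\infty}$. In polar coordinates,
\begin{equation}\label{eqSymbol}
\wh{\G u}=2\pi\imath\xi\,\wh g\,\wh u,\qquad
\wh g(\rho)=\frac1{4\pi^2\rho}\int_0^\infty g'(r)j'(\rho r)r^{d-1}\dif r .
\end{equation}
This $\wh g$ is the distributional Fourier transform of $g$ outside the origin. It equals $\int_0^\infty g(r)j(\rho r)r^{d-1}\dif r$ if $g\in L^1$, and it equals $c_s\rho^{s-1}$ with $c_s>0$ if $g=|x|^{-(d-1+s)}$.

For a compactly supported distribution $f$ on $(0,\infty)$, let $f^\vee$ be its inverse Fourier transform \emph{on the line}, and set
\[
\V[f](x)=-\frac1{4\pi^2}\frac x{|x|}\int f(\rho)\rho^{d-2}j'(\rho|x|)\dif\rho .
\]
This is the smooth odd field whose Fourier transform is $f(|\xi|)\,\xi/(2\pi\imath|\xi|^2)$.

We call an even function $w\colon\R\to(0,\infty)$ a \emph{weight} if $1\le w(y)/w(z)\le(\br y/\br z)^d$ whenever $|z|\le|y|$. Then
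\begin{equation}\label{eqWeight}
w(y)\le w(z)\br{|y|-|z|}^d,\qquad w(y_1+\dots+y_n)\le n^d\sum_iw(y_i).
\end{equation}
We write $\|f\|_{w,q}=\|wf^\vee\|_{L^q(\R)}$ and $\|f\|_A=\|f^\vee\|_{L^1(\R)}$.

\begin{proposition}\label{propWeighted}
Let $\zeta\in C_c^\infty(0,\infty)$, $1\le q\le\infty$, and let $f$ be supported in a fixed compact subset of $(0,\infty)$. The following hold with constants independent of the weight $w$, of $f$, of $h$ and of $\lambda>0$.
\begin{enumerate}
\item[(a)] $\|\zeta\|_{w,q}\le Cw(0)$ and $\|\zeta f\|_{w,q}\le C\|f\|_{w,q}$.
\item[(b)] For every kernel $h$,
\[
\|\zeta\,\wh h(\lambda\cdot)\|_{w,q}\le\frac C\lambda\int_{\R^d}\min\{1,\lambda|x|\}\,|\nabla h(x)|\,\frac{w(\lambda|x|)}{\br{\lambda x}^{(d-1)/2}}\dif x .
\]
If $h\in L^1$, one may replace $\lambda^{-1}\min\{1,\lambda|x|\}|\nabla h|$ by $|h|$.
\item[(c)] If $q\le2$ and $w(y)=\br y^{(d-1)(\frac1q-\frac12)}W(|y|)$, then $\bigl\|W(|x|)\V[f]\bigr\|_{L^q(\R^d)}\le C\|f\|_{w,q}$.
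\item[(d)] If $\|f\|_A\le1/2$, then $\|f/(1-f)\|_{w,q}\le C\|f\|_{w,q}$.
\end{enumerate}
\end{proposition}

The first step is a pointwise estimate. Given a large integer $N$, put
\[
K(y,R)=\br R^{-(d-1)/2}\br{|y|-R}^{-N}.
\]

\begin{lemma}\label{lemPointwise}
Let $\zeta$, $f$, $h$ and $\lambda$ be as above, let $R>0$ and $l,n\ge0$. Then
\begin{align}
\bigl|(\zeta\,j^{(l)}(R\,\cdot))^\vee(y)\bigr|&\le CK(y,R),\label{eqP1}\\
\Bigl|\int f(\rho)\rho^{n-1}j^{(l)}(R\rho)\dif\rho\Bigr|&\le C\int_\R|f^\vee(y)|K(y,R)\dif y,\label{eqP2}
\end{align}
and for $l=1$ both right-hand sides may be multiplied by $\min\{1,R\}$. Moreover,
\begin{equation}\label{eqP3}
\bigl|(\zeta\,\wh h(\lambda\cdot))^\vee(y)\bigr|\le\frac C\lambda\int_{\R^d}\min\{1,\lambda|x|\}|\nabla h(x)|K(y,\lambda|x|)\dif x .
\end{equation}
If $h/\br x\in L^1$, then \eqref{eqP3} also holds with $|h|$ in place of $\lambda^{-1}\min\{1,\lambda|x|\}|\nabla h|$. In particular, if $|h|\le|x|^{-(d-1+\sigma)}$ with $0<\sigma<1$, then
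\begin{equation}\label{eqP4}
\lambda^{1-\sigma}\bigl|(\zeta\,\wh h(\lambda\cdot))^\vee(y)\bigr|\le C\br y^{-\sigma-(d-1)/2}.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lemPointwise}]
For $R\le1$, the functions $\zeta j^{(l)}(R\,\cdot)$ are bounded in $C_c^\infty$. So are the functions $\zeta j'(R\,\cdot)/R$, since $j'(0)=0$. For $R\ge1$, the function $\zeta j^{(l)}(R\,\cdot)$ is a sum of two terms $R^{-(d-1)/2}\e^{\pm2\pi\imath R\rho}\zeta_\pm(\rho)$, with $\zeta_\pm$ bounded in $C_c^\infty$. This gives \eqref{eqP1}, and Parseval's identity gives \eqref{eqP2}.

Estimate \eqref{eqP3} follows from \eqref{eqSymbol} and \eqref{eqP1}. For its variant, use the formula for $\wh h$ when $h\in L^1$; in general apply it to $\chi(\cdot/R)h$ and let $R\to\infty$ in \eqref{eqSymbol}. Finally, the left-hand side of \eqref{eqP4} is at most $C\int_0^\infty R^{-\sigma}K(y,R)\dif R$, which has the stated decay.
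\end{proof}

\begin{proof}[Proof of Proposition~\ref{propWeighted}]
Assertion (a) follows from \eqref{eqWeight} and Young's inequality. Assertion (b) follows from \eqref{eqP3} and Minkowski's inequality, because $\|wK(\cdot,R)\|_{L^q}\le Cw(R)\br R^{-(d-1)/2}$. For $|x|=R$, \eqref{eqP2} and \eqref{eqWeight} give
\[
R^{(d-1)/q}W(R)|\V[f](x)|\le C\int_\R w(y)|f^\vee(y)|\br{|y|-R}^{d-N}\dif y .
\]
Taking the $L^q$ norm in $R$ proves (c). The second inequality in \eqref{eqWeight} and Young's inequality yield $\|f^n\|_{w,q}\le n^{d+1}\|f\|_A^{n-1}\|f\|_{w,q}$. Summing over $n\ge1$ proves (d).
\end{proof}

\section{Inversion at high frequencies}\label{secHigh}

Whenever $\wh g\ne0$ on $[\lambda/2,2\lambda]$, we set
\[
V_\lambda=\V\bigl[\psi(\cdot/\lambda)/\wh g\,\bigr].
\]
By \eqref{eqSymbol}, $V_\lambda*\G u$ has Fourier transform $\psi(|\xi|/\lambda)\wh u$.

\begin{proposition}\label{propHigh}
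Let $g$ be a kernel satisfying \eqref{eqZero}, with $d+2s>3$ or \eqref{eqM}. There is a dyadic $\Lambda\ge2$ such that $\wh g>0$ on $[\Lambda/2,\infty)$ and $V^\infty=\sum_{\lambda\ge\Lambda}V_\lambda$ converges in $L^1(\min\{1,|x|\}\dif x)$. For $u\in\mathcal S$,
\begin{equation}\label{eqParametrix}
\lim_{\epsilon\to0}\int_{|y|>\epsilon}V^\infty(y)\cdot\G u(x-y)\dif y=u(x)-\Phi*u(x),\qquad\text{where }\ \wh\Phi=\chi(2\,\cdot/\Lambda).
\end{equation}
If $s>1-1/\sqrt2$ or \eqref{eqM} holds, then $V^\infty\in L^1(\R^d)$. If \eqref{eqS} holds, then $V^\infty$ is smooth outside the origin.
\end{proposition}

We first identify the behaviour of $\wh g$ in the norm of $A$. For a kernel $h$, write $h_r=\psi(|x|/r)h$, so that $\chi h=\sum_{r\le1}h_r$. Proposition~\ref{propWeighted}(b) gives
\begin{equation}\label{eqPiece}
\|\eta\,\wh{h_r}(\lambda\cdot)\|_{w,1}\le C\frac{w(\lambda r)}{\br{\lambda r}^{(d-1)/2}}\min\bigl\{\|h_r\|_{L^1},\lambda^{-1}\|\nabla h_r\|_{L^1}\bigr\}.
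\end{equation}
Suppose that $|h|\le C|x|^{-(d-1+s)}$ in $B_2$. For $r\le1$ we then have $\|h_r\|_{L^1}\le Cr^{1-s}$ and $\|\nabla h_r\|_{L^1}\le Cr^{-\beta}$, where $\beta=1$ in general and $\beta=s$ if $h$ satisfies \eqref{eqM}. Put $\kappa=(d+2s-3)/4$ if this is positive, and $\kappa=s/2$ otherwise. If $d+2s>3$ or $h$ satisfies \eqref{eqM}, it follows that
\begin{equation}\label{eqPiece2}
\lambda^{1-s}\|\eta\,\wh{h_r}(\lambda\cdot)\|_{w,1}\le Cw(\lambda r)\min\{(\lambda r)^{1-s},(\lambda r)^{-2\kappa}\}.
\end{equation}

\begin{lemma}\label{lemSymbol}
Under the assumptions of Proposition~\ref{propHigh}, the functions $\mu_\lambda=\lambda^{1-s}\wh g(\lambda\cdot)$ satisfy
\[
\|\eta\,(\mu_\lambda-ac_s\rho^{s-1})\|_A\to0\quad\text{as }\lambda\to\infty\text{ through powers of }2 .
\]
Suppose also that \eqref{eqInfty} holds, with $d+2t>3$ or \eqref{eqMinfty}. Then the same is true as $\lambda\to0$, with $(t,b)$ in place of $(s,a)$.
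\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lemSymbol}]
Let $h=g-a|x|^{-(d-1+s)}$. We must show that $\lambda^{1-s}\|\eta\,\wh h(\lambda\cdot)\|_A\to0$. The part $(1-\chi)h$ has a summable gradient, so it contributes $O(\lambda^{-s})$ by Proposition~\ref{propWeighted}(b). Index the pieces $h_r$ by $R=\lambda r$. By \eqref{eqPiece2} with $w=1$, their contributions are dominated by a summable sequence in $R$. For fixed $R$, the contribution tends to $0$ by \eqref{eqPiece}, since $\|h_r\|_{L^1}=o(r^{1-s})$. Dominated convergence gives the claim.

For the second statement take $h=g-b|x|^{-(d-1+t)}$. Now $\chi h\in L^1$ contributes $O(\lambda^{1-t})$. The pieces $h_r$ with $r\ge2$ are treated as before, with $t$ in place of $s$.
\end{proof}

Let $\nu=\rho^{1-s}/(ac_s)$ and $f_\lambda=\eta(1-\nu\mu_\lambda)$. By Lemma~\ref{lemSymbol}, $\|f_\lambda\|_A\to0$. Choose $\Lambda$ so that $\|f_\lambda\|_A\le1/2$ for $\lambda\ge\Lambda$. Then $|f_\lambda|\le1/2$, so $\mu_\lambda$ is comparable to $1$ on $[1/2,2]$, and
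\begin{equation}\label{eqNeumann}
V_\lambda(x)=\lambda^{d-s}\V[\psi/\mu_\lambda](\lambda x),\qquad\frac\psi{\mu_\lambda}=\psi\nu\Bigl(1+\frac{f_\lambda}{1-f_\lambda}\Bigr).
\end{equation}
For $q$, $w$ and $W$ as in Proposition~\ref{propWeighted}(c), parts (a), (c) and (d) of that proposition give
\begin{equation}\label{eqKey}
\bigl\|W(\lambda|x|)V_\lambda\bigr\|_{L^q}\le C\lambda^{d-s-d/q}\bigl(w(0)+\|\eta\mu_\lambda\|_{w,q}\bigr).
\end{equation}
Under the additional assumptions of Lemma~\ref{lemSymbol}, the same holds for small $\lambda$ with $t$ in place of $s$.

\begin{proof}[Proof of Proposition~\ref{propHigh}]
\emph{Step 1: summability.} Let $\theta\in\{0,1\}$. We apply \eqref{eqKey} with $q=1$ and $W(R)=\min\{1,\br R/\lambda\}^\theta$. The part $(1-\chi)g$ contributes $O(\lambda^{-s})$ to $\|\eta\mu_\lambda\|_{w,1}$. The pieces $g_r$ with $r\le1/\lambda$ contribute $O(1)$ in total. Using \eqref{eqPiece} for the others, we get
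\begin{align*}
\int_{\R^d}\min\{1,|x|\}^\theta|V_\lambda|
&\le C\lambda^{-s}+C\lambda^{1-2s}\sum_{r\le1}r^\theta\min\{r^{1-s},\lambda^{-1}r^{-\beta}\}\\
&\le C\lambda^{-s}+C\lambda^{1-2s-\tau}\sum_{r\le1}r^{\theta+(1-s)(1-\tau)-\beta\tau}
\end{align*}
for every $0<\tau<1$. This is summable over $\lambda\ge\Lambda$ provided that
\[
\tau>1-2s\qquad\text{and}\qquad\theta+(1-s)(1-\tau)>\beta\tau .
\]
If $\theta=1$, any $\tau$ close to $1$ works. If $\theta=0$, a suitable $\tau$ exists exactly when $1-2s<(1-s)/(1-s+\beta)$. For $\beta=s$ this always holds. For $\beta=1$ it reads $2s^2-4s+1<0$, that is, $s>1-1/\sqrt2$.

\emph{Step 2: the identity.} Each $V_\lambda$ is summable and odd. With $F=\G u$, we therefore have
\[
V_\lambda*F(x)=\int_{\R^d}V_\lambda(y)\cdot(F(x-y)-F(x))\dif y .
\]
Since $F$ is bounded and Lipschitz, Step 1 allows us to sum over $\lambda\ge\Lambda$. The left-hand sides add up to $u-\Phi*u$. As $V^\infty$ is odd, this proves \eqref{eqParametrix}.

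\emph{Step 3: smoothness.} Assume \eqref{eqS}, and fix $\epsilon>0$ and $n\in\N$. Take $0<\delta<1/2$ with $3n\delta/\epsilon\le\kappa/4$, and let $\tilde g=\chi(\cdot/\delta)g$. All derivatives of $g-\tilde g$ of positive order belong to $L^2$. The transforms of $g$ and $\tilde g$ are both comparable to $|\xi|^{s-1}$ at infinity. Hence the difference of their reciprocals, multiplied by any power of $|\xi|$, is in $L^2$ near infinity, and the two fields $V^\infty$ differ by a smooth map. We may thus assume that $g$ is supported in $B_{2\delta}$.

By \eqref{eqPiece2} with $w=\br y^\kappa$, and by the variant of \eqref{eqP3}, we have for every $M$
\[
\int_\R\br y^\kappa|f_\lambda^\vee|\le C,\qquad\int_{|y|>3\delta\lambda}|f_\lambda^\vee|\le C_M\lambda^{-M}.
\]
Let $\omega(y)=\lambda^{n\min\{1,|y|/(\epsilon\lambda)\}}$, so that $\omega(y+z)\le\omega(y)\omega(z)$. For large $\lambda$ we have $\omega\le2$ if $|y|\le\sqrt\lambda$, $\omega\le\lambda^{\kappa/4}$ if $|y|\le3\delta\lambda$, and $\omega\le\lambda^n$ everywhere. Therefore
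\[
\int_\R\omega|f_\lambda^\vee|\le2\|f_\lambda\|_A+C\lambda^{-\kappa/4}+C_M\lambda^{n-M}\to0,\qquad\int_\R\omega|(\psi\nu)^\vee|\le C.
\]
The geometric series in \eqref{eqNeumann} now gives $\int\omega|(\psi/\mu_\lambda)^\vee|\le C$ for large $\lambda$. In particular, $\int_{|y|>\epsilon\lambda}|(\psi/\mu_\lambda)^\vee|\le C\lambda^{-n}$. By \eqref{eqP2}, the derivatives of order $l$ of $V_\lambda$ are $O(\lambda^{d+l-n})$ on $\{|x|\ge2\epsilon\}$. Since $n$ and $\epsilon$ are arbitrary, $V^\infty$ is smooth outside the origin.
\end{proof}

\section{Existence of recovery fields}\label{secExistence}

It remains to recover $\Phi*u$. Write $\mathfrak m(\xi)=\xi/(2\pi\imath|\xi|^2\wh g(\xi))$.

\begin{corollary}\label{corExistence}
Under the assumptions of Proposition~\ref{propHigh}, suppose that $\mathfrak m\in L^1_\loc(\R^d)$, and let $V^0$ be the inverse Fourier transform of $\wh\Phi\,\mathfrak m$. Then $V^0$ is bounded and smooth in $\R^d$, and $V^\infty+V^0$ is a recovery field.
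\end{corollary}

\begin{proof}
The map $\wh\Phi\,\mathfrak m$ is summable and compactly supported, and $\G u\in L^1$. By Fubini's theorem and \eqref{eqSymbol}, $V^0*\G u=\Phi*u$.
\end{proof}

All our necessary conditions use \eqref{eqRep} only for radial $u$ and $x=0$. In that case $\G u(y)$ is odd, Lipschitz and parallel to $y$, so that
\begin{equation}\label{eqTest}
u(0)=-\int_{\R^d}V\cdot\G u,
\end{equation}
and only the radial part $V_{\mathrm{rad}}=(V\cdot y)y/|y|^2$ matters.

\begin{proof}[Proof of Theorem~\ref{thmMain}]
If \eqref{eqWiener} holds, then $\mathfrak m\in L^2_\loc$ and $V^0\in L^2$. Corollary~\ref{corExistence} and Proposition~\ref{propHigh} give a field with all the stated properties.

Conversely, let $V$ be a recovery field in $(L^1+L^2)(\R^d\setminus B_1)$. By \eqref{eqTest} and density,
\[
|u(0)|\le C\bigl(\|\G u\|_{W^{1,\infty}}+\|\G u\|_{L^2}\bigr)\quad\text{for every radial }u\in\mathcal S.
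\]
If $\wh u$ is supported in $B_R$, this gives $|\int\wh u|\le C_R\||\xi|\wh g\,\wh u\|_{L^2}$. As $|\xi|\wh g$ is locally bounded, the last inequality extends to all radial $\wh u\in L^2(B_R)$. Taking $\wh u=(|\xi|^2\wh g^2+\epsilon)^{-1}$ in $B_R$ and letting $\epsilon\to0$, we find
\[
\int_{B_R}\frac{\dif\xi}{|\xi|^2\wh g^2}\le C_R^2\quad\text{for every }R.
\]
Since $d\ge3$, we have $|rj''(\rho r)|\le C\min\{1,r\}$, locally uniformly in $\rho>0$. By \eqref{eqSymbol}, $\wh g$ is locally Lipschitz in $(0,\infty)$. A zero there would make the integral diverge.
\end{proof}

When $g$ has a power tail, every recovery field has at most polynomial growth in the mean.

\begin{lemma}\label{lemTail}
Suppose that $r^{\alpha+1}g'(r)$ has a finite nonzero limit as $r\to\infty$, and let $V$ be a recovery field for $g$. Then
\[
\int_{\R^d}\min\{|y|,|y|^{-\alpha-1}\}\,|V_{\mathrm{rad}}(y)|\dif y<\infty,
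\]
and \eqref{eqTest} holds for every radial $u\in\mathcal S$.
\end{lemma}

\begin{proof}
Take a radial $u\in C_c^\infty$ with $\int u=1$. For large $|y|$ we have $\G u(y)=\int u(z)\nabla g(y-z)\dif z$, so $|y|^{\alpha+1}|\G u(y)|$ has a nonzero limit. The summability of $V\cdot\G u$ gives the first claim. For $u\in\mathcal S$, split the integral that defines $\G u(y)$ at radius $|y|/2$. This shows that $|\G u(y)|\le C\br y^{-\alpha-1}$, with $C$ controlled by a Schwartz seminorm of $u$. The second claim follows by density.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmZeros}]
The kernel $g$ is the sum of a compactly supported radial distribution and $b$ times the finite part of $|x|^{-\alpha}$. The transform of this finite part is $c\rho^{\alpha-d}$, or $(c\log\rho+c')\rho^{\alpha-d}$ if $\alpha-d$ is a nonnegative even integer, with $c\ne0$; see \cite[Section~5]{BP}. Thus $\wh g$ is an even entire function of $\rho$ plus $b$ times this term. It is analytic in $(0,\infty)$, and positive near infinity by Proposition~\ref{propHigh}. Its leading term at $0$ shows that, for some $\rho_1>0$ and $\beta>-1$,
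\[
c\rho^\beta\le|\wh g(\rho)|\le C\rho^\beta|\log\rho|\quad\text{for }0<\rho\le2\rho_1,
\]
with $\beta\le\alpha-d$ if $b\ne0$. In particular $\wh g$ has finitely many zeros in $(0,\infty)$.

\emph{Existence.} Write $\wh\Phi=\chi(\cdot/\rho_1)+\zeta$ with $\zeta\in C_c^\infty(0,\infty)$. Let $u\in C_c^\infty$ and $F=\G u$. Then $|F|\le C\br x^{-\alpha-1}$, and $F$ has compact support if $b=0$.

Choose $\gamma$ slightly larger than $\max\{0,\beta+1-d\}$, so that $n=\lfloor\gamma\rfloor<1+\beta$, and $\gamma<\alpha+1-d$ if $b\ne0$. Define
\[
V^0(y)=\int_{\R^d}\chi(\xi/\rho_1)\,\mathfrak m(\xi)\Bigl(\e^{2\pi\imath y\cdot\xi}-\sum_{l=0}^n\frac{(2\pi\imath y\cdot\xi)^l}{l!}\Bigr)\dif\xi .
\]
The bracket is $O(|y|^\gamma|\xi|^\gamma)$, and $|\xi|^\gamma\mathfrak m$ is summable near $0$. Hence $V^0$ is real and smooth, and $|V^0(y)|\le C|y|^\gamma$. We have $\br x^\gamma F\in L^1$ and $\wh F(\xi)=o(|\xi|^n)$ at $0$, so the moments of $F$ of order at most $n$ vanish. By Fubini's theorem, $V^0*F$ has Fourier transform $\chi(\cdot/\rho_1)\wh u$.

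Let $m$ be the largest multiplicity of a positive zero of $\wh g$, with $m=1$ if there is none. Taking finite parts at the zeros, we obtain a real distribution $f$, supported in $\operatorname{supp}\zeta$, with $f\wh g=\zeta$ and $|f^\vee(y)|\le C\br y^{m-1}$. By \eqref{eqP2},
\[
|\V[f](y)|\le C\br y^{m-1-(d-1)/2}.
\]
Thus $\V[f]*F$ converges absolutely if $b=0$ or $m<\alpha-\frac{d-3}2$; the latter always holds for $m=1$. Choose $\Psi$ with $\wh\Psi\in C_c^\infty(\R^d\setminus\{0\})$ equal to $1$ near $\operatorname{supp}\zeta(|\cdot|)$. Then $\V[f]*F=\V[f]*(\Psi*F)$ by Fubini's theorem, and $\Psi*F\in\mathcal S$. So $\V[f]*F$ has Fourier transform $\zeta\wh u$.

Therefore $V^\infty+V^0+\V[f]$ is a recovery field. Its regularity follows from Proposition~\ref{propHigh}, since \eqref{eqS} holds.

\emph{Non-existence.} Let $b\ne0$, and let $\rho_0>0$ be a zero of multiplicity $m\ge\alpha-\frac{d-3}2$. Take $\phi\in C_c^\infty(-1,1)$ with $\int\phi=1$, and define $u_R$ by $\wh{u_R}(\rho)=R\phi(R(\rho-\rho_0))$. As $R\to\infty$, $u_R(0)$ has a positive limit. We have $\G u_R=\V[f_R]$ with $f_R=-4\pi^2\rho^2\wh g\,\wh{u_R}$, and $|f_R^\vee(y)|\le C(R+|y|)^{-m}$. By \eqref{eqP2},
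\[
|\G u_R(x)|\le C\min\{1,|x|\}\br x^{-(d-1)/2}(R+|x|)^{-m}\le C\min\{|x|,|x|^{-\alpha-1}\}.
\]
If a recovery field existed, Lemma~\ref{lemTail} and dominated convergence would give $u_R(0)\to0$, a contradiction.
\end{proof}

Zeros of every multiplicity occur. Indeed, the functions $r^lj^{(l)}(r)$, $l\ge0$, are analytic and have different orders of growth. They are therefore linearly independent on every interval. Since $\wh\varphi^{(l)}(1)=\int\varphi(r)r^lj^{(l)}(r)r^{d-1}\dif r$, adding to $g$ a smooth radial function $\varphi$ supported in a given annulus prescribes any finite jet of $\wh g$ at $\rho=1$.

\section{Sobolev--Lorentz inequalities}\label{secSobolev}

We prove the positive part of Theorem~\ref{thmSobolev}, whose assumptions are in force in this section. Lemma~\ref{lemSymbol} applies at high frequencies and, if $t<1$, at low frequencies. After enlarging $\Lambda$, we let $(\sigma,D)$ denote either $(s,\{\lambda\ge\Lambda\})$ or, if $t<1$, $(t,\{\lambda\le1/\Lambda\})$. We write $F=\G u$ and $v=g*u$. Then $v$ is smooth, vanishes at infinity, and $\nabla v=F$; see \cite[Section~2]{BP}.

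\begin{proposition}\label{propLorentz}
For $1\le p<d/\sigma$, we have $\bigl\|\sum_{\lambda\in D}V_\lambda*F\bigr\|_{L^{p_\sigma,p}}\le C\|F\|_{L^p}$.
\end{proposition}

The proof rests on two bounds for the dyadic pieces. Put $Q=d/(d-\sigma)<2$.

\begin{lemma}\label{lemLq}
There is $1\le q<Q$ such that $\|V_\lambda\|_{L^q}\le C\lambda^{d-\sigma-d/q}$ and $\|V_\lambda\|_{L^\infty}\le C\lambda^{d-\sigma}$ for $\lambda\in D$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lemLq}]
The second bound follows from \eqref{eqNeumann}. For the first, by \eqref{eqKey} with $W=1$, it suffices to bound $\lambda^{1-\sigma}\|\eta\,\wh g(\lambda\cdot)\|_{w,q}$ for $w=\br y^{(d-1)(1/q-1/2)}$. Let $h=\chi g$ at high frequencies and $h=(1-\chi)g$ at low frequencies. By Proposition~\ref{propWeighted}(b), $g-h$ contributes $O(\lambda^{-s})$ in the first case and $O(\lambda^{1-t})$ in the second.

If \eqref{eqM}, respectively \eqref{eqMinfty}, holds, take $q=1$. The same proposition bounds the contribution of $h$ by $C\sum_r\min\{1,\lambda r\}(\lambda r)^{-\sigma}\le C$. Otherwise $\sigma>1/2$, and we can choose $d/(d-1+\sigma)<q<Q$. Then $w\br y^{-\sigma-(d-1)/2}\in L^q(\R)$, and \eqref{eqP4} gives the bound.
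\end{proof}

\begin{proof}[Proof of Proposition~\ref{propLorentz}]
Let $p>1$. For $z>0$, Lemma~\ref{lemLq} gives $\sum_{\lambda\le z}|V_\lambda|\le Cz^{d-\sigma}$ and $\|\sum_{\lambda>z}|V_\lambda|\|_{L^q}\le Cz^{d-\sigma-d/q}$, the sums being restricted to $D$. By Chebyshev's inequality, $\sum|V_\lambda|\in L^{Q,\infty}$. We conclude by O'Neil's inequality $L^{Q,\infty}*L^p\subset L^{p_\sigma,p}$ \cite{ONeil}.

Let $p=1$. Apply the coarea formula to the positive and negative parts of $v$, and use Minkowski's inequality in $L^{Q,1}$. It then suffices to prove that
\begin{equation}\label{eqSets}
\sum_{\lambda\in D}\|V_\lambda*\nabla\mathbf 1_E\|_{L^{Q,1}}\le CP
\end{equation}
for every bounded set $E$ of finite perimeter $P>0$. Let $\wh\Psi=\eta(|\cdot|)$ and $\Psi_\lambda=\lambda^d\Psi(\lambda\cdot)$, so that $V_\lambda=V_\lambda*\Psi_\lambda$. We have $\|\Psi_\lambda*\nabla\mathbf 1_E\|_{L^1}\le CP$. By the isoperimetric inequality,
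\[
\|\Psi_\lambda*\nabla\mathbf 1_E\|_{L^\infty}\le C\min\{\lambda,\lambda^{d+1}|E|\}\le C\lambda^dP\,\Theta_\lambda,
\]
where $\Theta_\lambda=\min\{z,z^{1-d}\}$ and $z=\lambda P^{1/(d-1)}$. Lemma~\ref{lemLq} and the inequalities of Young and H\"older now give
\[
\|V_\lambda*\nabla\mathbf 1_E\|_{L^q}\le C\lambda^{d-\sigma-d/q}P,\qquad\|V_\lambda*\nabla\mathbf 1_E\|_{L^\infty}\le C\lambda^{d-\sigma}P\,\Theta_\lambda^{1/q}.
\]
Since $\|f\|_{L^{Q,1}}\le C\|f\|_{L^q}^{q/Q}\|f\|_{L^\infty}^{1-q/Q}$, each term in \eqref{eqSets} is at most $CP\,\Theta_\lambda^{1/q-1/Q}$. As $d\ge2$, the sum of these over dyadic $\lambda$ is at most $CP$.
\end{proof}

\begin{proof}[Proof of inequality \eqref{eqSobolev}]
We use Wiener's lemma \cite{RS} in the following form. If a function agrees locally with Fourier transforms of summable functions and has no zero on a compact set, then its reciprocal agrees on that set with such a transform.

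If $t=1$, let $u^0=\Phi*u$. By Wiener's lemma, $\wh\Phi/\wh g=\wh H$ with $H\in L^1$, and so $u^0=H*v$. The embedding $\|v\|_{L^{p_1,p}}\le C\|\nabla v\|_{L^p}$, valid for $1\le p<d$ \cite{Alvino}, bounds $\|u^0\|_{L^{p_t,p}}$ by $C\|F\|_{L^p}$.

If $t<1$, let $u^0=\sum_{\lambda\le1/\Lambda}V_\lambda*F$. The same bound follows from Proposition~\ref{propLorentz}. The finitely many $V_\lambda$ with $1/\Lambda<\lambda<\Lambda$ belong to $L^1\cap L^\infty$. This follows from Wiener's lemma, which applies outside the origin by \eqref{eqSymbol} because $\G$ maps $\mathcal S$ into $L^1$.

In both cases $\wh{u^0}$ is supported in a fixed ball, so $k:=\|u^0\|_{L^\infty}\le C\|F\|_{L^p}$. Let $u^1=u-u^0$. Since $V^\infty\in L^1$, Proposition~\ref{propLorentz} gives $\|u^1\|_{L^p}+\|u^1\|_{L^{p_s,p}}\le C\|F\|_{L^p}$. Finally,
\[
|G_k(u)|\le|u^1|,\qquad|T_k(u)|\le|u^0|+\min\{k,|u^1|\},
\]
and $\|\min\{k,|u^1|\}\|_{L^{p_t,p}}\le Ck^{1-p/p_t}\|u^1\|_{L^p}^{p/p_t}$. This proves \eqref{eqSobolev}.
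\end{proof}

\section{Optimality of the thresholds}\label{secExamples}

All our examples are perturbations of $g_*=X+Y$, where
\[
\wh X(\rho)=(1+4\pi^2\rho^2)^{(s-1)/2},\qquad Y(x)=(1+|x|^2)^{-\alpha/2}.
\]
Both $X$ and $\wh Y$ are positive multiples of Bessel kernels \cite[Chapter~V]{SteinSI}. Thus $X$ satisfies \eqref{eqZero} and \eqref{eqM}, and $\wh Y$ is positive and bounded. Both are smooth outside the origin and decay exponentially with all their derivatives. In particular, $\wh{g_*}$ is comparable to $\br\rho^{s-1}$. For $\lambda\ge1$, the functions $\lambda^{1-s}\wh X(\lambda\cdot)$ and $\lambda^{1-s}\wh{g_*}(\lambda\cdot)$, and their reciprocals, are bounded in $C^\infty(0,\infty)$.

Every kernel below satisfies $r^{\alpha+1}g'(r)\to-\alpha$, so that Lemma~\ref{lemTail} applies. We fix a real $\eta_0\in C_c^\infty(3/4,5/4)$ equal to $1$ near $1$. In this section $\wh\Psi=\eta_0(|\cdot|)$ and $\Psi_\lambda=\lambda^d\Psi(\lambda\cdot)$.

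\begin{proposition}\label{propLowDim}
If $d+2s\le3$, then some $g\in\K$ has no recovery field.
\end{proposition}

The obstruction is that $\wh g$ may be very small on long intervals, as in Ehrenpreis' theory of division \cite{Ehrenpreis}. The next lemma produces such kernels.

\begin{lemma}\label{lemBuild}
Let $m_n\in C_c^\infty(3/4,5/4)$ be real functions with $m_n\ge-1$ and
\[
|m_n^\vee(y)|\le C2^{-n}\br y^{-s-(d-1)/2}.
\]
If the dyadic numbers $\lambda_n$ increase fast enough, then $\wh g=\wh Y+\wh X\bigl(1+\sum_nm_n(\cdot/\lambda_n)\bigr)$ defines a kernel $g\in\K$ with $r^{\alpha+1}g'(r)\to-\alpha$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lemBuild}]
Define $h_n$ by $\wh{h_n}=\wh X\,m_n(\cdot/\lambda)$. Then $h_n=\lambda^{d-1+s}H(\lambda\cdot)$, where $\wh H=\lambda^{1-s}\wh X(\lambda\cdot)m_n$. By Proposition~\ref{propWeighted}(a) and \eqref{eqP2}, $|H|\le C2^{-n}\br x^{-(d-1+s)}$. Hence $|x|^{d-1+s}|h_n|\le C2^{-n}$, uniformly in $\lambda\ge1$.

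For fixed $n$, the function $H$ stays in a bounded subset of $\mathcal S$. We can therefore take $\lambda=\lambda_n$ so large that
\[
\|h_n\|_{L^1}+\int_{\R^d}|x||\nabla h_n|+\sum_{l\le n}\sup_{|x|\ge1/n}\br x^n|\nabla^lh_n|\le2^{-n}.
\]
Then $g=g_*+\sum h_n$ is a kernel with the required tail. It satisfies \eqref{eqZero} because each $h_n$ is bounded and $\sum|x|^{d-1+s}|h_n|$ converges uniformly. The supports of the $m_n(\cdot/\lambda_n)$ are disjoint, so $\wh g\ge\wh Y>0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propLowDim}]
Take $\phi\in C_c^\infty(-1/2,1/2)$ with $0\le\phi\le1$ and $\phi=1$ near $0$. Set
\[
m_n(\rho)=-2^{-n}\sum_{l=1}^{2^n}\phi(2^l(\rho-1)).
\]
Then $m_n\ge-1$, $m_n=-1$ near $1$, and
\[
|m_n^\vee(y)|\le C2^{-n}\sum_{l\ge1}2^{-l}\br{2^{-l}y}^{-2}\le C2^{-n}\br y^{-1}.
\]
Since $s+(d-1)/2\le1$, Lemma~\ref{lemBuild} applies. We take $\lambda_n$ so large that $\wh g=\wh Y$ on $[\lambda_n-1,\lambda_n+1]$. If $\wh{u_n}(\rho)=\phi(\rho-\lambda_n)$, then $u_n(0)\ge c>0$, whereas $\G u_n=\nabla(Y*u_n)\to0$ in $\mathcal S$. By Lemma~\ref{lemTail}, no recovery field exists.
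\end{proof}

\begin{proposition}\label{propThreshold}
If $d\ge3$ and $s\le1-1/\sqrt2$, then some $g\in\K$ has no locally summable recovery field.
\end{proposition}

\begin{proof}
We consider kernels $f$ that equal $g_*$ outside $B_1$ and satisfy $\frac12\wh{g_*}\le\wh f\le2\wh{g_*}$. For a radial $\varphi\in C_c^\infty(B_1\setminus\{0\})$, put
\[
\ell_f(\varphi)=\int_{\R^d}(1-\chi)\frac{\wh\varphi}{\wh f}.
\]
This is $u(0)$ for the radial Schwartz function with $\wh u=(1-\chi)\wh\varphi/\wh f$. The nonlocal gradient of $u$ associated with $f$ is $\nabla\varphi-\nabla\Xi*\varphi$, where $\wh\Xi=\chi$. If $f$ has a recovery field $V$, Lemma~\ref{lemTail} therefore gives
\begin{equation}\label{eqEll}
|\ell_f(\varphi)|\le C_V\|\varphi\|_{W^{1,\infty}}\int_{\operatorname{supp}\varphi}(1+|V|).
\end{equation}

We construct $g^{(n)}=g_*+h_1+\dots+h_n$ by induction, starting from $g^{(0)}=g_*$. Fix a real nonzero $\zeta\in C_c^\infty(1,2)$. For a small $r>0$, let $\lambda=n^{-1}r^{s-2}$ and
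\[
\varphi_n(x)=\frac1\lambda\,\zeta\Bigl(\frac{|x|}r\Bigr)\cos(2\pi\lambda|x|),\qquad h_n=n^{-s}r^{-(d-1+s)}\lambda\,\varphi_n .
\]
As $r\to0$ we have $\lambda r\to\infty$. For small $r$, with constants independent of $n$,
\begin{equation}\label{eqBumps}
\|\varphi_n\|_{W^{1,\infty}}\le C,\qquad|x|^{d-1+s}|h_n|\le Cn^{-s},\qquad\int_{\R^d}|x||\nabla h_n|\le Cn^{-1-s},
\end{equation}
and $\|h_n\|_{L^2}^2\ge cn^{-2s}r^{2-2s-d}$.

By \eqref{eqP1}, $|\wh{h_n}(\rho)|\le Cr^{1-s}K(\lambda r,\rho r)$. This has two consequences as $r\to0$. First, since $d\ge3$,
\[
\sup|\wh{h_n}|/\wh{g_*}\le C(\lambda r)^{-s}\to0.
\]
Second, $\int_{|\xi|<\lambda/2}\wh{h_n}^2=o(\|h_n\|_{L^2}^2)$. Because $\varphi_n$ is a positive multiple of $h_n$, the following integrand has a sign:
\begin{align*}
\ell_{g^{(n-1)}}(\varphi_n)-\ell_{g^{(n)}}(\varphi_n)
&=\frac{n^sr^{d-1+s}}\lambda\int_{\R^d}(1-\chi)\frac{\wh{h_n}^2}{\wh{g^{(n-1)}}\,\wh{g^{(n)}}}\\
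&\ge c\,n^sr^{d-1+s}\lambda^{1-2s}\|h_n\|_{L^2}^2
\ge c'n^{s-1}r^{-(2s^2-4s+1)}\ge c'n^{s-1}.
\end{align*}
Here $c'$ does not depend on $n$, and the last step uses $s\le1-1/\sqrt2$.

The kernel $g^{(n-1)}$ satisfies \eqref{eqM}, so Theorem~\ref{thmMain} gives it a locally summable recovery field. By \eqref{eqEll}, $\ell_{g^{(n-1)}}(\varphi_n)\to0$ as $r\to0$. We can thus choose $r=r_n<r_{n-1}/2$, with $r_0=1/2$, so small that the preceding estimates hold and
\[
|\wh{h_n}|\le2^{-n-1}\wh{g_*},\qquad|\ell_{g^{(n-1)}}(\varphi_n)|\le2^{-n},\qquad|\ell_{g^{(n)}}(\varphi_l)-\ell_{g^{(n-1)}}(\varphi_l)|\le2^{-n}\quad(l<n).
\]

The supports of the $h_n$ are disjoint. By \eqref{eqBumps}, $g=g_*+\sum h_n$ belongs to $\K$. Moreover $|\ell_g(\varphi_n)|\ge c'n^{s-1}-2^{1-n}$, so $\sum|\ell_g(\varphi_n)|=\infty$. If $g$ had a locally summable recovery field $V$, then \eqref{eqEll} would bound this sum by $C\int_{B_1}(1+|V|)$.
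\end{proof}

\begin{proposition}\label{propNonsmooth}
For all $d$, $s$ and $\alpha$, some $g\in\K$ has no smooth recovery field.
\end{proposition}

\begin{proof}
Let $M=\alpha+d+4$, and let $\phi$ be as in the proof of Proposition~\ref{propLowDim}. For dyadic $\lambda\ge16$, set
\[
m_\lambda(\rho)=\lambda^{-M}\phi(\rho-\lambda)\cos(2\pi\lambda\rho),\qquad\wh g=\wh{g_*}\Bigl(1+\sum_\lambda m_\lambda\Bigr)>0 .
\]
Let $S$ be $\wh{g_*}$ or $1/\wh{g_*}$, let $\zeta$ be $\phi$ or $\phi^2$, and let $n\in\{1,2\}$. Substituting $\rho=\lambda\rho'$ and applying \eqref{eqP2}, we get for all $l$ and $N$
\begin{equation}\label{eqFar}
\Bigl|\int S(\rho)\zeta(\rho-\lambda)\cos(2\pi n\lambda\rho)\,\rho^{d-1+l}j^{(l)}(\rho r)\dif\rho\Bigr|\le C\lambda^{d+l}\br{r-n\lambda}^{-N}.
\end{equation}
Hence the series for $g-g_*$ converges locally with all derivatives. Its sum and its gradient are $O(\br x^{-\alpha-2})$. Thus $g\in\K$, and Lemma~\ref{lemTail} applies.

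For large $\lambda$, choose $r\in[1/20,1/10]$ with $\lambda r-(d-1)/8\in\N$, and define $u\in\mathcal S$ by
\[
\wh u(\rho)=\eta_0(\rho/\lambda)j(r\rho)/\wh g(\rho).
\]
Then $\G u=\nabla\Psi_\lambda*\tau$, where $\tau$ is a uniform measure of fixed mass on $\partial B_r$. Suppose that $V$ is a smooth recovery field. Split $V_{\mathrm{rad}}$ into a field in $C_c^\infty(\R^d\setminus\{0\})$ and a field that vanishes near $\{1/20\le|y|\le1/10\}$. Since $\wh\Psi$ vanishes near $0$ and $\Psi\in\mathcal S$, \eqref{eqTest} gives $u(0)=O(\lambda^{-N})$ for every $N$.

We now compute $u(0)=\int\wh u$ directly. On the support of $\wh u$,
\[
\frac{\wh{g_*}}{\wh g}=1-m_\lambda+\tfrac12\lambda^{-2M}\phi(\rho-\lambda)^2\bigl(1+\cos(4\pi\lambda\rho)\bigr)+O(|m_\lambda|^3).
\]
The first term contributes $O(\lambda^{-N})$ by \eqref{eqP2}. So do the two oscillating terms, by \eqref{eqFar}. The remainder contributes $O(\lambda^{d-3M})$. By \eqref{eqBessel} and the choice of $r$, we have $j(r\rho)\ge c\lambda^{-(d-1)/2}$ for $|\rho-\lambda|\le1$. The remaining term therefore contributes at least $c\lambda^{-2M}$. As $M>d$, we get $u(0)\ge c'\lambda^{-2M}$ for large $\lambda$, a contradiction.
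\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmSharp}]
Let $d+2s>3$ and $g\in\K$. Then $d\ge2$ and $\wh g$ is continuous without zeros, so $\mathfrak m\in L^1_\loc$. The positive statements follow from Corollary~\ref{corExistence} and Proposition~\ref{propHigh}. The negative ones are Propositions~\ref{propLowDim}, \ref{propThreshold} and~\ref{propNonsmooth}; note that $d+2s>3$ and $s\le1-1/\sqrt2$ together force $d\ge3$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thmSobolev}]
Let $d\ge3$, $s\le1/2$ and $Q=d/(d-s)$. Inequality \eqref{eqSobolev} with $p=t=1$ implies, by density,
\begin{equation}\label{eqLocalSob}
\|u\|_{L^Q(B_1)}\le C\|\G u\|_{L^1}\quad\text{for every }u\in\mathcal S .
\end{equation}
Let $f=(1-\chi)|x|^{-(d-1+s)}\cos(2\pi|x|)$. Since $s\le1/2$, we have $f\notin L^Q$. Using $|x-z|=|x|-z\cdot x/|x|+O(|z|^2/|x|)$ and $\eta_0(1)=1$, we find $\Psi*\Psi*f=f+O(\br x^{-d-s})$. Hence $\Psi*\Psi*f\notin L^Q$.

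Set $U_n=\epsilon2^{-n}\Psi*(\chi(\cdot/L_n)f)$, with a small $\epsilon>0$. By Fatou's lemma we can choose $L_n$ so that $\|\Psi+\Psi*U_n\|_{L^Q}>n$. By \eqref{eqP4}, the profile of $\wh{U_n}$ satisfies
\[
|(\wh{U_n})^\vee(y)|\le C\epsilon2^{-n}\br y^{-s-(d-1)/2},
\]
with $C$ independent of $L_n$. Since $d\ge3$, we have $\|\wh{U_n}\|_A\le1/2$ for small $\epsilon$. By Proposition~\ref{propWeighted}(d) with $q=\infty$, the functions $m_n=-\wh{U_n}/(1+\wh{U_n})$ satisfy the assumptions of Lemma~\ref{lemBuild}. Let $g\in\K$ be the resulting kernel, and put
\[
u_n=\lambda_n^d(\Psi+\Psi*U_n)(\lambda_n\cdot).
\]
Since $(1+m_n)(1+\wh{U_n})=1$, we have $\G u_n=\nabla(X*\Psi_{\lambda_n})+\nabla Y*u_n$. The norm $\|u_n\|_{L^1}$ does not depend on $\lambda_n$. If the $\lambda_n$ increase fast enough, then $\|\G u_n\|_{L^1}\le C\lambda_n^s$ and $\|u_n\|_{L^Q(B_1)}\ge n\lambda_n^s$. This contradicts \eqref{eqLocalSob}.
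\end{proof}

\end{document}
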